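# The Helly number of a building

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang and Kaveh asked for a sharp bound on the Helly number of a building: the least $h$ such that a finite family of simplices lies in an apartment as soon as any $h$ of them do. We solve this problem for buildings of arbitrary Coxeter type and compute the Helly number of every thick building. Let $r$ be the largest rank of an irreducible spherical residue. The Helly number of a thick building is $r+1$ if all such residues of rank $r$ have type $D_r$ or $E_6$, and $r+2$ otherwise. This also gives the sharp equivariant splitting threshold for toric principal bundles on projective space in the open types $D_n$ and $E_6$.

## 1. Introduction

Let $\Delta$ be a building of finite positive rank, with its complete apartment system. Its *Helly number* $h(\Delta)$ is the least positive integer $h$ with the following property: a finite family of simplices lies in an apartment whenever every subfamily of at most $h$ members does. Huang and Kaveh introduced this invariant to study the splitting of toric principal bundles. They asked for a sharp upper bound for an arbitrary building [HK, Problem 6.4].

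### Previous results

* Klyachko [K, Theorem 6.1.2] proved the sharp bound $n+2$ for the building of $\mathrm{GL}_{n+1}$. Jafari and Kaveh [JK] extended this to flats of matroids.
* Tsvelikhovskiy [Ts] proved $h\le n+2$ for the building of a complex almost simple group of rank $n$, with equality in types $A,B,C,G_2,F_4,E_7,E_8$. In the remaining types he obtained $n+1\le h(D_n)\le n+2$ and $7\le h(E_6)\le 8$.
* Kashyap, Kaveh, Manon and Tsvelikhovskiy [KKMT] proved $h=n+2$ for the Bruhat–Tits building of $\mathrm{GL}_{n+1}$ over a discretely valued field.

### New results

Let $r=r(\Delta)$ be the largest number of nodes in a connected spherical subdiagram of the Coxeter diagram. The symbol $D_n$ always implies $n\ge4$.

**Theorem A.** *Every building satisfies $h(\Delta)\le r+2$. If equality holds, then some irreducible spherical residue of rank $r$ has Helly number $r+2$.*

**Theorem B.** *If $\Delta$ is thick, then*
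$$
h(\Delta)=\begin{cases} r+1&\text{if every connected spherical subdiagram with $r$ nodes is $D_r$ or $E_6$,}\\ r+2&\text{otherwise.}\end{cases}
$$

For example, thick buildings have the following Helly numbers.

| Type | $h$ |
|---|---|
| $D_n$, $\widetilde D_n$ | $n+1$ |
| $E_6$, $\widetilde E_6$ | $7$ |
| any other irreducible spherical type $X_n$ or affine type $\widetilde X_n$ | $n+2$ |
| right-angled, of any rank | $3$ |
| Fuchsian, not right-angled | $4$ |

Theorem B closes the two cases left open in [Ts]. It also covers isotropic groups over arbitrary fields, all affine types, and Kac–Moody buildings. In the affine case the apartment system is immaterial, since a bounded subset of an apartment lies in an apartment of any given system [AB, Chapter 11].

For a connected complex reductive group $G$ and $d\ge2$, every toric principal $G$-bundle on $\mathbb P^d$ splits equivariantly if and only if $d$ is at least the Helly number of the building of $G$ [Ts]. Hence Theorem B gives:

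**Corollary C.** *Let $G$ be a complex almost simple group of type $D_n$, respectively $E_6$, and let $d\ge 2$. Every toric principal $G$-bundle on $\mathbb P^d$ splits equivariantly if and only if $d\ge n+1$, respectively $d\ge7$.*

Section 7 treats infinite families and non-discrete Euclidean buildings.

### Method

Appenzeller, Hébert and Lytchak [AHL] proved that every flat convex subset of a complete Euclidean building lies in an apartment. They study such a set through the logarithm map to a tangent building. We use both ideas: lying in an apartment is a flatness property, and flatness can be examined in tangent buildings.

In general type we measure the failure of flatness by a convex piecewise linear function on the Tits cone. A minimal family that lies in no apartment gives a convex function on a simplex which is affine on every facet but is not affine. Following its creases produces a large irreducible spherical residue (Section 3). In the extremal case, the logarithm map carries the whole family into that residue (Section 4).

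## 2. A flatness criterion

### Notation and standard facts

Let $(W,\{s_i\}_{i\in I})$ be the type of $\Delta$, and let $\delta$ be the Weyl distance. Choose a finite-dimensional real vector space $V$ with linearly independent $\alpha_i\in V^*$ and linearly independent $\alpha_i^\vee\in V$ such that $\alpha_i(\alpha_j^\vee)=-2\cos(\pi/m_{ij})$. If $W$ is finite, take $\dim V=|I|$. The group acts by $s_iv=v-\alpha_i(v)\alpha_i^\vee$.

Write $\Phi$ for the set of roots, $\Phi_J$ for the standard subsystem of type $J$, and $\Phi_z$ for the roots vanishing at $z$. Roots $\alpha,\beta$ are *orthogonal* if $\beta(\alpha^\vee)=0$. Let $D=\{v:\alpha_i(v)\ge0\text{ for all }i\}$, and let $\mathcal T=WD$ be the Tits cone.

Gluing one copy of $D$ for each chamber gives the conical realization $X$ of $\Delta$. Each apartment is identified with $\mathcal T$, uniquely up to $W$. Chambers and panels are regarded as closed subsets of $X$. A point $z\in X$ has a supporting simplex $\sigma(z)$, possibly empty. The chambers containing $z$ form a residue $R_z$, whose type we call the *cotype* of $z$. We use the same notation for simplices. Write $z\preceq z'$ if $\sigma(z)$ is a face of $\sigma(z')$.

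We use the following facts; see [AB, Chapters 2–5].

**(F1)** The cone $\mathcal T$ is convex, and its interior consists of the points with finite stabilizer. Only finitely many walls strictly separate two points. The convex hull of a finite set is covered by finitely many chambers. The set $\{z'\in\mathcal T:z\preceq z'\}$ is convex and contains an initial piece of every segment starting at $z$.

**(F2)** Two apartments intersect in a convex cone, on which their identifications with $\mathcal T$ differ by an element of $W$. So positive linear combinations of points in a common apartment do not depend on the apartment. "Positive" always means that all coefficients are strictly positive.

**(F3)** We have $\operatorname{proj}_{R_z}(R_y)=R_{z+\varepsilon y}$ for small $\varepsilon>0$. If $R'\subset R$ are residues, then $\operatorname{proj}_{R'}=\operatorname{proj}_{R'}\circ\operatorname{proj}_R$.

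**(F4)** A set of chambers that is $\delta$-isometric to a subset of $W$ lies in an apartment (Tits; [AB, Theorem 5.73]).

A *circuit* is a finite subset of $X$ that lies in no apartment, although each proper subset does. A circuit has at least three points. The Helly number is the supremum of the sizes of circuits, or $1$ if there are none.

### The convex function of a point

Let $y\in X$ have cotype $J$. Choose $\varphi\in V^*$ with $\varphi(\alpha_i^\vee)=0$ for $i\in J$ and $\varphi(\alpha_i^\vee)=1$ otherwise. For $c\in R_y$, let $\rho_c:X\to\mathcal T$ be the retraction that sends each chamber $d$ to $\delta(c,d)D$. Put
$$f_y=-\varphi\circ\rho_c .$$
Since $\varphi$ is $W_J$-invariant, $f_y$ does not depend on $c$. It is therefore linear on every apartment containing $y$.

Now fix any apartment $A$. For a chamber $d$ of $A$, let $\ell_d$ be the linear form that agrees with $f_y$ on $d$. A panel between chambers $d,d'$ of $A$ is a *crease* if $\ell_d\ne\ell_{d'}$. The next lemma is a form of the familiar fact that retractions fold in only one direction; compare [GL].

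**Lemma 2.1.**

1. *A panel $p$ of $A$ is a crease if and only if $\operatorname{proj}_{R_p}(R_y)$ is a single chamber not in $A$.*
2. *At a crease, $\ell_d-\ell_{d'}$ is a positive multiple of the root of that wall which is positive on the interior of $d$.*
3. *On $A$ we have $f_y=\max_d\ell_d$.*

*Proof.* If $\operatorname{proj}_{R_p}c\in\{d,d'\}$, then $\rho_c$ is linear on $d\cup d'$, and neither condition in (1) holds.

Otherwise $\delta(c,d)=\delta(c,d')=w$ with $w\alpha_i<0$, where $i$ is the cotype of $p$. In coordinates with $d=D$ we have $\ell_d(v)=-\varphi(wv)$ and $\ell_{d'}(v)=-\varphi(ws_iv)$. Thus
$$\ell_d-\ell_{d'}=-\varphi(w\alpha_i^\vee)\,\alpha_i. \tag{2.1}$$
The coefficient is nonnegative, and it vanishes exactly when $w\alpha_i\in\Phi_J$. This says that, in an apartment containing $c$ and $d$, the wall of $p$ contains $y$. By (F3), it is also the condition for $\operatorname{proj}_{R_p}(R_y)$ to be all of $R_p$ rather than a single chamber. This proves (1) and (2).

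Applying (2) along a minimal gallery from $d$ to $e$ gives $\ell_d\le\ell_e$ on $e$. This proves (3). ∎

A root $\alpha$ is *active at* $z\in A$ if its wall contains a crease through $z$. If $z\preceq z'$, then every root active at $z'$ is active at $z$.

The following is our counterpart, in arbitrary type, of the theorem of [AHL].

**Proposition 2.2.** *For $x_1,\dots,x_m\in A$ and $y\in X$, the following are equivalent.*

1. *The points $y,x_1,\dots,x_m$ lie in an apartment.*
2. *The function $f_y$ is affine on $C=\operatorname{conv}(x_1,\dots,x_m)$.*
3. *Every root active at a positive combination of $x_1,\dots,x_m$ vanishes on all the $x_i$.*

*Proof.* (1)⇒(2) follows from (F2).

(2)⇒(3). Let $z$ be a positive combination, and let $d\ni z$ be a chamber of $A$. We have $\ell_d\le f_y$, with equality at $z$. Hence
$$\ell_d(x_i)=f_y(x_i)\quad\text{for all }i. \tag{2.2}$$
Apply this to the two chambers at a crease through $z$.

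(3)⇒(2). Let $z$ lie in the relative interior of $C$. The chambers containing $z$ are connected through panels containing $z$, so their linear forms agree on $C$. Thus $f_y|_C$ is locally affine on the relative interior. Being continuous, it is affine.

(2)⇒(1). Choose $d$ as in (2.2), and put $e_i=\operatorname{proj}_{R_{x_i}}d$. Every wall crossed by a minimal gallery from $d$ to $e_i$ has $x_i$ strictly on its far side. Since $\ell_d(x_i)=\ell_{e_i}(x_i)$, Lemma 2.1(2) shows that this gallery crosses no crease.

Put $c=\operatorname{proj}_{R_y}d$ and $w=\delta(c,d)$. We claim that $\delta(c,e)=w\,\delta(d,e)$ for each chamber $e$ of the gallery. Suppose this first fails at a step where $\delta(d,\cdot)$ changes from $u$ to $us_j$. Minimality of the gallery gives $u\alpha_j>0$. Both chambers have Weyl distance $wu$ from $c$, so $wu\alpha_j<0$. As there is no crease, (2.1) gives $wu\alpha_j\in\Phi_J$. But $w$ is shortest in $W_Jw$, so $w^{-1}$ sends negative roots of $\Phi_J$ to negative roots. This contradicts $u\alpha_j>0$.

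Therefore $c\mapsto1$, $e_i\mapsto w\,\delta(d,e_i)$ is an isometry into $W$. Now apply (F4). ∎

## 3. The upper bound

We first record a standard fact about root systems; compare [D].

**Lemma 3.1.** *Let $z$ be a positive combination of $z_1,\dots,z_k\in\mathcal T$. Every infinite irreducible component of $\Phi_z$ vanishes on all the $z_i$.*

*Proof.* Fix $i$ and an irreducible component. Let $\Psi$ be the set of its roots that do not vanish on $z_i$. For small $\varepsilon>0$, their walls strictly separate the points $z\pm\varepsilon z_i\in\mathcal T$. So $\Psi$ is finite.

Choose coordinates in which $z$ and $z+\varepsilon z_i$ lie in $D$. The component is then some $\Phi_K$, and $\Psi=\Phi_K\setminus\Phi_L$ with $L\subset K$. Suppose $L\neq K$. The span of $\Psi$ is $W_L$-invariant and contains $\alpha_j$ for $j\in K\setminus L$. Since $K$ is connected, it contains every $\alpha_j$ with $j\in K$. The group $W_L$ acts faithfully on this span and permutes the finite set $\Psi$. Hence $W_L$ is finite, and so is $\Phi_K=\Phi_L\cup\Psi$. ∎

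Keep $y$ and $A$ fixed. Join two roots active at $z$ by an edge if they are not orthogonal. The connected components of this graph are the *clusters at $z$*.

**Lemma 3.2.** *Let $\Gamma$ be a cluster at $z$. If $z\preceq z'\in A$ and all roots of $\Gamma$ vanish at $z'$, then $\Gamma$ is a cluster at $z'$.*

*Proof.* Every root active at $z'$ is active at $z$. So it suffices to show that each $\alpha\in\Gamma$ is active at $z'$.

Take a crease through $z$ in $\ker\alpha$, and a generic point $q$ of this crease. The segment $[q,z']$ lies in $\ker\alpha$, and all its points are $\succeq z$. By (F1), the points of $[q,z')$ have finite stabilizers. By genericity, $[q,z')$ runs through finitely many panels and passes from each to the next across a simplex $\theta$ of codimension two.

Suppose that the panel before $\theta$ is a crease. A wall $\ker\beta\ne\ker\alpha$ through $\theta$ does not contain $q$, hence does not contain $z'$. Thus $\beta\notin\Gamma$. If this wall contains a crease through $\theta$, then $\beta$ is active at $z$, so $\beta$ is orthogonal to $\alpha$. In a finite dihedral root system there is at most one such wall.

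The jumps $\ell_d-\ell_{d'}$ around $\theta$ sum to zero. Since $\alpha$ and $\beta$ are linearly independent, the two jumps across $\ker\alpha$ must cancel. Hence the panel after $\theta$ is also a crease. By induction the last panel is a crease, and it contains $z'$. ∎

Let $\{y,x_1,\dots,x_m\}$ be a circuit, and let $A$ be an apartment containing the $x_i$. For $\lambda\in\mathbb R^m$ write $x(\lambda)=\sum\lambda_ix_i$. Let $\Sigma=\{\lambda:\lambda_i\ge0,\ \sum\lambda_i=1\}$, with relative interior $\Sigma^\circ$.

**Proposition 3.3.** *There are $\lambda\in\Sigma^\circ$ and a cluster $\Gamma$ at $x=x(\lambda)$ such that:*

1. *$\Gamma$ lies in a finite irreducible component of $\Phi_x$;*
2. *the affine map $\nu\mapsto(\alpha(x(\nu)))_{\alpha\in\Gamma}$ is injective on $\Sigma$.*

*Proof.* By Proposition 2.2, there are $\lambda\in\Sigma^\circ$ and a cluster $\Gamma$ at $x(\lambda)$ containing a root $\alpha$ that does not vanish on all the $x_i$. Among all such choices, take one for which $U=\operatorname{span}\Gamma$ has maximal dimension. A cluster lies in one irreducible component of $\Phi_x$. This component is finite by Lemma 3.1, which proves (1).

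Suppose (2) fails. Then there is $\mu\ne0$ with $\sum\mu_i=0$ such that $U$ vanishes on all the points $z_t=x(\lambda+t\mu)$. Let $[a,b]$ be the interval on which $\lambda+t\mu\in\Sigma$. Consider
$$T=\{t\in(a,b):\ \alpha\text{ is active at }z_t\text{ and its cluster there spans }U\}.$$
This set contains $0$. It is open by (F1) and Lemma 3.2.

It is also closed in $(a,b)$. Indeed, if $t'\in T$ is close enough to $t\in(a,b)$, then $z_t\preceq z_{t'}$. The cluster of $\alpha$ at $z_{t'}$ is therefore contained in a cluster at $z_t$, and that cluster spans $U$ by maximality.

Thus $T=(a,b)$, and so $\alpha$ is also active at $z_a$ and $z_b$. Each of these two points is a positive combination of a proper subset of the $x_i$. That subset lies in an apartment with $y$, so $\alpha$ vanishes on it by Proposition 2.2. Since all $\lambda_i>0$, every $x_i$ belongs to one of the two subsets. Hence $\alpha$ vanishes on all the $x_i$, a contradiction. ∎

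It follows that $m-1\le\dim\operatorname{span}\Gamma\le r$. So every circuit has at most $r+2$ points. This is the first assertion of Theorem A.

## 4. The case of equality

Keep the notation of Proposition 3.3, and assume $m=r+1$. Choose coordinates on $A$ with $x\in D$. The component containing $\Gamma$ is then $\Phi_J$, where $J$ is connected and spherical and $|J|=r$. Moreover $\Gamma$ and $\Phi_J$ have the same span. Put
$$J^\perp=\{i\notin J:m_{ij}=2\text{ for all }j\in J\}.$$
Let $R=R_\tau$ be the residue of type $J\cup J^\perp$ containing $R_x$. It is a product $\Lambda\times\Lambda'$, where $\Lambda$ has type $J$.

Let $\operatorname{pr}$ be $\operatorname{proj}_R$ followed by the projection to $\Lambda$. Each $J$-residue in $R$ is identified with $\Lambda$, and under this identification $\operatorname{pr}$ is the projection onto that residue.

Let $X_\Lambda$ be the $r$-dimensional conical realization of $\Lambda$. On an apartment containing $\tau$, choose coordinates in which $\tau$ is a face of $D$. Then $v\mapsto(\alpha_j(v))_{j\in J}$ maps this apartment linearly onto the corresponding apartment of $X_\Lambda$. By (F2) and (F3), these maps fit together to a map
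$$\pi:X\to X_\Lambda,\qquad R_{\pi(z)}=\operatorname{pr}(R_z).$$
This is the $\Lambda$-component of the logarithm map at $\tau$. It maps each chamber linearly into a chamber.

Write $y'=\pi(y)$, $x_i'=\pi(x_i)$ and $A'=\pi(A)$. We have $\pi(x)=0$. By Proposition 3.3(2), the $x'_i$ are the vertices of an $r$-simplex $C'\subset A'$ with $0$ in its interior.

**Proposition 4.1.** *The points $y',x'_1,\dots,x_m'$ form a circuit of size $r+2$ in $X_\Lambda$.*

*Proof.* For $1\le j\le m$, choose an apartment $A_j$ containing $y$ and all $x_i$ with $i\ne j$. Let $F_j\subset A_j$ be the convex hull of these points.

*Step 1. If $0\neq v\in A'$, then $y',v,-v$ lie in no apartment.*

Let $\alpha\in\Gamma$, and let $p$ be a crease through $x$ in its wall. Then $R_p=P\times\{b\}\subset\Lambda\times\Lambda'$ for a panel $P$ of $\Lambda$. By (F3),
$$\operatorname{proj}_{R_p}(R_y)=\operatorname{proj}_P(R_{y'})\times\{b\}.$$
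By Lemma 2.1(1), $P$ is a crease of $f_{y'}$ on $A'$. So every $\alpha\in\Gamma$ is active for $f_{y'}$ at $0=v+(-v)$. Some $\alpha\in\Gamma$ is nonzero on $v$, and Proposition 2.2 proves the claim.

In particular $y'\neq0$. Also, no apartment contains $y'$ and all the $x_i'$, since the $x_i'$ positively span $A'$.

*Step 2. If $0\in\pi(F_j)$, then $A_j$ contains $\tau$, so $\pi(A_j)$ is an apartment.*

Let $z\in F_j$ with $\pi(z)=0$. Write $z$ as a positive convex combination of some of the points spanning $F_j$. These must include $y$, because $0\notin\partial C'$.

Take an apartment containing $\tau$ and $z$, with $\tau$ a face of $D$. Let $q\in D$ have cotype $J$. Then $\Phi_J$ vanishes on $[q,z]$. We claim that $\tau$ is a face of the support of every point of this segment. This condition is open and holds at $q$. If it fails somewhere, let $z_*$ be the first point where it fails.

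The point $z_*$ lies in a chamber $e\in R$ of this apartment. Since $W_{J\cup J^\perp}$ preserves $\Phi_J$, the cotype of $z_*$ contains $J$. Let $K$ be the connected component of this cotype that contains $J$. If $K=J$, then the cotype lies in $J\cup J^\perp$, and $\tau$ is a face of $\sigma(z_*)$. So $K\supsetneq J$, and $K$ is not spherical by the definition of $r$. The points of $[q,z)$ have finite stabilizers by (F1). Hence $z_*=z$.

Now apply Lemma 3.1 in $A_j$. The component of $\Phi_z$ of type $K$ vanishes on $y$. By (F3), the type of $\operatorname{proj}_{R_z}(R_y)$ contains $K$. As $K$ is a component of the type of $R_z$, the residue $R_y$ projects onto every $K$-residue in $R_z$. In particular it projects onto the $J$-residue of $e$. Thus $\operatorname{pr}(R_y)=\Lambda$, which means $y'=0$. This contradicts Step 1.

So $\tau$ is a face of $\sigma(z)$ and lies in $A_j$.

*Step 3. We have $C'\subset\bigcup_{j=1}^m\pi(F_j)$.*

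Let $S$ be the boundary of an abstract simplex with vertices $y,x_1,\dots,x_m$. It is an $r$-sphere. Map its facets affinely to $\operatorname{conv}(x_1,\dots,x_m)$ and to the $F_j$, and compose with $\pi$. By (F1) and (F2) this gives a continuous map $g:S\to Y$, where $Y$ is a finite union of chambers of $X_\Lambda$. The space $Y$ is a cone, hence contractible.

The sets $\pi(F_j)$ are compact. If the claim fails, some point $v$ outside all of them is interior both to $C'$ and to a chamber. Then $g^{-1}(v)$ is a single point, and $g$ is a local homeomorphism there. So $H_r(S)\to H_r(Y,Y\setminus\{v\})\cong\mathbb Z$ is an isomorphism. This is impossible, because it factors through $H_r(Y)=0$.

*Step 4. Conclusion.*

Fix $i$. For small $\varepsilon>0$ we have $-\varepsilon x_i'\in C'$. By Step 3, one set $\pi(F_j)$ contains these points for a sequence $\varepsilon\to0$, and hence contains $0$. By Step 2, $\pi(A_j)$ is an apartment. It contains $y'$, $-x_i'$ and all $x'_k$ with $k\ne j$. Step 1 forces $j=i$.

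So omitting any one member of the family $y',x_1',\dots,x_m'$ leaves a family in an apartment. By Step 1, the whole family lies in none. ∎

This completes the proof of Theorem A.

## 5. Types $D_r$ and $E_6$

**Proposition 5.1.** *A building of type $D_r$ or $E_6$, of rank $r$, has no circuit of size $r+2$.*

*Proof.* Suppose $\{y,x_1,\dots,x_m\}$ is a circuit with $m=r+1$. By Section 4 we may assume that the $x_i$ are the vertices of a simplex in $A\cong\mathbb R^r$ with $0$ in its interior. Rescale them so that $\sum x_i=0$.

The cones $K_a$ spanned by $\{x_i:i\ne a\}$ have dimension $r$ and subdivide $A$. By Proposition 2.2 and Lemma 2.1, $f_y$ agrees on $K_a$ with a linear form $\ell_a\le f_y$.

Suppose $\ell_a=\ell_b$ with $a\ne b$. Then $f_y=\ell_a$ at every $x_i$, and by convexity on their convex hull. This contradicts Proposition 2.2. So $f_y$ is not locally linear anywhere on $K_a\cap K_b$, and this cone lies in a wall. We obtain roots $\alpha_{ab}=-\alpha_{ba}$ with
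$$\alpha_{ab}(x_i)=0\quad(i\ne a,b),\qquad \alpha_{ab}(x_a)=-\alpha_{ab}(x_b)=:t_{ab}>0 .$$
For distinct $a,b,c$, evaluation on the $x_i$ gives
$$\alpha_{ab}/t_{ab}+\alpha_{bc}/t_{bc}+\alpha_{ca}/t_{ca}=0.$$
These three roots are coplanar and pairwise non-proportional. The root system is simply laced, so they lie in a subsystem $A_2$, and the three coefficients are equal.

Consequently the roots $\beta_a=\alpha_{am}$, $1\le a\le r$, satisfy $\beta_a-\beta_b=\alpha_{ab}$. If roots have squared length $2$, this gives $(\beta_a,\beta_b)=1$ for $a\ne b$.

In type $E_6$, the Gram determinant of the $\beta_a$ is $7$. The root lattice has determinant $3$, so a sublattice of index $k$ has determinant $3k^2$. This is a contradiction.

In type $D_r$, the roots are $\pm e_i\pm e_j$. The supports of the $\beta_a$ are $r$ two-element subsets of $\{1,\dots,r\}$, any two of which meet in exactly one element. Such a family either has a common element, and then at most $r-1$ members, or consists of the three edges of a triangle. Both are impossible for $r\ge4$. ∎

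## 6. Lower bounds and proof of Theorem B

The apartments of a residue are exactly its intersections with the apartments of $\Delta$ that meet it. Hence $h(\Delta)\ge h(R)$ for every residue $R$.

**Proposition 6.1.** *A thick irreducible spherical building of rank $n$, not of type $D_n$ or $E_6$, has a circuit of size $n+2$.*

For complex groups this is in [Ts]. We need it for all thick buildings.

*Proof.* There are no thick buildings of type $H_3$ or $H_4$ [T2]. We treat the other types in three groups.

**Type $A_n$.** The building is the flag complex of a projective space with at least three points on each line. Its apartments correspond to bases. A *frame*, meaning $n+2$ points of which any $n+1$ form a basis, is therefore a circuit.

Every point $q$ belongs to a frame. This is clear for $n=1$. For $n>1$, take a frame containing $q$ in a hyperplane. Replace one of its points $p\ne q$ by two other points of a line that meets the hyperplane only in $p$.

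**Types $B_n$, $F_4$ and $I_2(k)$.** Here we use the usual CAT(1) metric. Number the nodes along the diagram so that the edge with the largest label joins $a-1$ and $a$. Thus $a=n$, $3$, $2$ in the three cases. Put $b=n+2-a$.

For a vertex $P$ of type $a$, the factor of its link on the types $1,\dots,a-1$ is a projective space of dimension $a-1$. Call its vertices of type $1$ the *points of $P$*, and those of type $a-1$ the *hyperplanes of $P$*.

Similarly, for a vertex $H$ of type $a-1$, the factor on the types $a,\dots,n$ is a projective space of dimension $b-1$. Its points have type $n$ and its hyperplanes have type $a$.

In types $B_n$ and $F_4$, opposite vertices have the same type. In rank two we ignore types: both the points and the hyperplanes of a vertex are its neighbours.

In one apartment, choose $P$ and $H$ so that $H$ is opposite a hyperplane of $P$. Then $P$ is also opposite a hyperplane of $H$. In the link of $P$, the direction to $H$ is antipodal to a hyperplane, so it is a point $q$ of $P$. Every hyperplane of $P$ that misses $q$ is antipodal to $q$ in the link. It therefore extends the geodesic $HP$ to length $\pi$, and is opposite $H$. In the same way there is a point $Q$ of $H$ such that every hyperplane of $H$ missing $Q$ is opposite $P$.

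Choose frames $q,p_1,\dots,p_a$ of $P$ and $Q,M_1,\dots,M_b$ of $H$. We claim that the $n+2$ vertices $p_1,\dots,p_a,M_1,\dots,M_b$ form a circuit.

Omit $p_j$. The other $p_i$ span a hyperplane $H_j$ of $P$ that misses $q$, so $H_j$ is opposite $H$. Projection identifies the links of $H_j$ and $H$, respecting their lower and upper join factors. Every apartment of this link comes from an apartment containing both $H_j$ and $H$. In the lower factor, choose the apartment spanned by the $p_i$ with $i\ne j$. (If $a=2$, this factor is absent and the remaining $p_i$ is $H_j$ itself.) In the upper factor, choose the apartment spanned by $M_1,\dots,M_b$. We obtain an apartment containing all our vertices except possibly $p_j$. Omitting $M_j$ is symmetric.

Suppose that one apartment contains all the vertices. Represent vertices by unit vectors. In an apartment containing $P$ and the $p_i$, the sum $\sum p_i$ is fixed by the stabilizer of $P$ and has positive inner product with $P$. So it is a positive multiple of $P$. By (F2), the supposed apartment contains $P$, and likewise $H$. It therefore contains $q$. This puts the frame $q,p_1,\dots,p_a$ in an apartment of the link of $P$, which is impossible.

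**Types $E_7$ and $E_8$.** As in [Ts], we use a subgroup. By Tits' classification [T1, Chapter 6], the building is that of a split simple group $G$ over a field $k$. Its apartments correspond bijectively to the maximal split tori. The space $X$ is the union of their real cocharacter spaces, where a cocharacter is identified with its conjugates under the $k$-points of its parabolic subgroup.

For $n=7,8$ the root system $E_n$ has a closed subsystem $A_n$. This gives a homomorphism $\iota:\mathrm{SL}_{n+1}\to G$ with finite kernel.

A line $L\subset k^{n+1}$ and a complement define a cocharacter with weights $(n,-1,\dots,-1)$. Changing the complement conjugates it within its parabolic subgroup. So its composition with $\iota$ gives a point $x_L\in X$ that depends only on $L$.

Take a frame $L_0,\dots,L_{n+1}$. Omitting $L_j$ leaves a basis, with diagonal torus $T_j$. The points $x_{L_i}$, $i\ne j$, positively span the apartment of $\iota(T_j)$. The tori $\iota(T_j)$ are distinct because $\ker\iota$ is finite. An apartment containing all the $x_{L_i}$ would contain all these distinct apartments, by (F2). So the $x_{L_i}$ form a circuit. ∎

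**Proof of Theorem B.** Residues of a thick building are thick. Suppose some connected spherical subdiagram with $r$ nodes is neither $D_r$ nor $E_6$. Then Proposition 6.1 and Theorem A give $h(\Delta)=r+2$.

Otherwise, Theorem A and Proposition 5.1 give $h(\Delta)\le r+1$. Both $D_r$ and $E_6$ contain a subdiagram $A_{r-1}$, so Proposition 6.1 gives $h(\Delta)\ge r+1$. ∎

## 7. Infinite families and non-discrete buildings

The restriction to finite families in the definition of $h$ can be dropped.

**Proposition 7.1.** *If every finite subset of $S\subset X$ lies in an apartment, then so does $S$.*

*Proof.* We may assume $S\neq\emptyset$. Among the positive combinations of finitely many points of $S$, choose $z$ with $\sigma(z)$ of maximal dimension. Choose a chamber $d\ni z$ and an interior point $y$ of $d$.

Let $S'\subset S$ be finite and contain the points used for $z$. Let $A\supset S'$ be an apartment. Every wall of $A$ through $z$ contains $S'$, since otherwise some $z+\varepsilon x$ with $x\in S'$ would have larger support. If the wall of a panel $p$ misses $z$, then $\operatorname{proj}_{R_p}(R_z)$ is a single chamber of $A$, so $p$ is not a crease of $f_y$. By Proposition 2.2, $d$ and $S'$ lie in an apartment.

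Put $e_x=\operatorname{proj}_{R_x}d$ for $x\in S$. It follows that any two of the $e_x$ lie in an apartment with $d$. So $e_x\mapsto\delta(d,e_x)$ is an isometry, and (F4) applies. ∎

For non-discrete Euclidean buildings, the theorem of [AHL] takes the place of Proposition 2.2. The dimension count below is a form of Radon's argument, which [KKMT] uses for lattices.

**Theorem 7.2.** *Let $Z$ be a complete Euclidean building of dimension $n$ in the sense of [KL], with its maximal apartment system. A subset of $Z$ lies in an apartment if each of its subsets with at most $n+2$ points does.*

*Proof.* Suppose $\{y,x_1,\dots,x_m\}$ is a circuit with $m\ge n+2$. Let $A\cong\mathbb R^n$ contain the $x_i$, and put $f(u)=d(y,u)^2-|u|^2$ on $A$. The function
$$\lambda\mapsto f(x(\lambda))-\sum\lambda_if(x_i)$$
vanishes on $\partial\Sigma$. It is affine along every line on which $x(\lambda)$ is constant. Since $m-1>n$, such a line passes through every point of $\Sigma$. So the function is zero, and $f$ is affine on $C=\operatorname{conv}(x_i)$.

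Thus, for $u,v\in C$, the distances from $y$ to points of $[u,v]$ equal those in the Euclidean comparison triangle. Hence the triangle $yuv$ is flat [BH, II.2.9–2.10].

Embed the affine hull of $C$ as a hyperplane missing $0$ in a vector space $E$. Let $q$ be the quadratic form on $E$ that restricts to $d(y,\cdot)^2$ on $C$. Then $q(u-v)=d(u,v)^2$ for $u,v\in C$. For $s\in[0,1]$, send $su$ to the point at fraction $s$ along $[y,u]$. By flatness of the triangles, the images of $su$ and $tv$ have squared distance $q(su-tv)$.

Since $\operatorname{conv}(\{0\}\cup C)$ has nonempty interior, $q$ is positive semidefinite. The image is therefore isometric to a Euclidean convex set, and so is convex in $Z$. By [AHL, Theorem 1.1] it lies in an apartment, a contradiction.

So all finite subsets of the given set lie in apartments. Its convex hull is a directed union of flat convex sets of dimension at most $n$, and hence is flat. A second application of [AHL] finishes the proof. ∎
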